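# Odd vanishing and canonical bases for cyclically graded Lie algebras, by torus localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main results of Lusztig and Yun's *Z/m-graded Lie algebras and perverse sheaves, II*: the odd vanishing theorem and the combinatorial parametrization of a block. The proof of odd vanishing is a single induction that treats the ungraded, Z-graded and cyclically graded cases together. It uses no cuspidal sheaves and no classification.

## 1. Introduction

We work over an algebraically closed field of characteristic 0 or, as in [LY1], of characteristic $p>m$ so large that Lie algebras behave as in characteristic 0. Sheaves have coefficients in $\bar{\mathbb Q}_\ell$. Cocharacters may be rational, and we clear denominators when we need a $\mathbb G_m$-action. A superscript such as $\mu\ge2$ selects weight spaces, and a bare superscript denotes fixed points.

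Let $G$ be a connected reductive group with an automorphism $\vartheta$ satisfying $\vartheta^m=1$. Let $\mathfrak g=\bigoplus_{i\in\mathbb Z/m}\mathfrak g_i$ be the resulting grading. Fix an integer $\eta\ne0$ and put $K=(G^\vartheta)^\circ$ and $V=\mathfrak g_\eta$. A cocharacter $\mu$ of $K$ defines a *spiral* and a *splitting* of it:
$$\mathfrak p_N=\mathfrak g_N^{\mu\ge 2N/\eta},\qquad \mathfrak l_N=\mathfrak g_N^{\mu=2N/\eta}\qquad(N\in\mathbb Z).$$
The sum $\mathfrak l=\bigoplus\mathfrak l_N$ is the Lie algebra of a connected reductive subgroup $L\subset G$ [LY1, §2]. Spiral induction, recalled in §2, takes complexes on $\mathfrak l_\eta$ to complexes on $V$.

For an irreducible equivariant local system $\mathcal L$ on a nilpotent orbit $\mathcal O$, let $\mathcal L^\sharp$ be its intersection cohomology complex, normalized by $\mathcal L^\sharp|_{\mathcal O}=\mathcal L$. A complex is *even* if its odd cohomology sheaves vanish.

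**Theorem A** ([LY2, Theorem 14.10]).

1. *Every $\mathcal L^\sharp$ on $V$ is even.*
2. *The spiral induction of any $\mathcal L'^\sharp$ on any $\mathfrak l_\eta$ is a direct sum of even shifts of complexes $\mathcal L^\sharp$. In particular it is even.*

Part 1 is 14.10(a). Part 2 is 14.10(c) and (d), and its cuspidal case is 14.10(b).

**Theorem B**, stated in full in §5, is the parametrization in [LY2, §§10–11]. It identifies the simple perverse sheaves of a block with the canonical basis of a module defined by a hyperplane arrangement.

### Previous proofs

For $m=1$, odd vanishing is due to Lusztig [L2, 24.8]. His proof uses the generalized Springer correspondence and case-by-case results on cuspidal character sheaves. The Z-graded versions of both theorems are in [L3].

Lusztig and Yun prove Theorem B from the pairing and generation theorems of [LY1] and a geometric analysis of wall crossing. They then deduce Theorem A from Theorem B, purity, a triangular factorization of the Gram matrix, and Z-graded odd vanishing.

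In later work, [LY4] simplifies the definition of the canonical basis for the principal block, still relying on [L3]. Chatterjee [Ch] studies the Z-graded case with modular coefficients, again through cuspidal pairs. I know of no simpler proof of either theorem in full generality than that of [LY2].

### What is new

The statements are not new. The proof of Theorem A is. It rests on the fact that the Euler characteristic of the *odd-weight part* of cohomology localizes to torus fixed points. This gives three implications that close up into an induction:

1. Odd vanishing for proper Levi subalgebras gives it at the non-distinguished nilpotent elements of $\mathfrak g$.
2. That gives it for every Z-grading, because distinguished elements occur only in the open orbit.
3. The Z-graded case gives it for every cyclic grading, including $m=1$.

Thus the theorems of [L2] and [L3] on odd vanishing are reproved rather than assumed. Blocks, cuspidal sheaves, the Fourier transform, Theorem B and the matrix factorization all drop out of the proof.

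For Theorem B we take from [LY1] the definition of blocks and the facts about cuspidal data listed in §5. We prove the pairing and generation statements. Localization shortens the first, and cancelling weights along $\operatorname{ad}e$ replaces the wall-crossing analysis. The generation argument is a condensed form of Lusztig's. No result of [LY2] is used anywhere.

## 2. Preliminaries

A *pair in $G$* is one of the following:

- a *cyclic pair* $(K,V)$ as above, including the *ungraded pair* $(G,\mathfrak g)$;
- a *Z-graded pair* $(K,V)=(G^\gamma,\mathfrak g^{\gamma=2})$, where $\gamma$ is a cocharacter of $G$.

We use the classical theory of nilpotent elements (see [LY1, 2.3] for the graded form). There are finitely many nilpotent $K$-orbits in $V$. Each nilpotent $x\in V$ lies in an $\mathfrak{sl}_2$-triple $(x,h,f)$ with $h\in\mathfrak k$ and $f$ of opposite degree. If $\iota_x$ is the corresponding cocharacter of $K$, then $K_x$ lies in the parabolic subgroup defined by $\iota_x$.

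Let $\tilde K=K\times\mathbb G_m$ act on $V$ by $(g,t)x=t^{-2}\operatorname{Ad}(g)x$. The cocharacter
$$\nu_x=(\iota_x,1)$$
fixes $x$, and $\tilde K_x=K_x\rtimes\nu_x(\mathbb G_m)$. Hence every $\mathcal L$ is $\tilde K$-equivariant. All complexes on $V$ will be $\tilde K$-equivariant with nilpotent support.

### Induction and restriction

Let $\lambda=(\mu,c)$ be a cocharacter of $\tilde K$. It defines a parabolic subgroup $P_\lambda\subset K$, a projection $\pi:V^{\lambda\ge0}\to V^\lambda$, and a projective map
$$\rho:K\times^{P_\lambda}V^{\lambda\ge0}\to V.$$
For $B$ on $V^\lambda$, let $\tilde B$ be the complex on the source of $\rho$ determined by $\pi^*B$. Put
$$\operatorname{Ind}_\lambda B=\rho_!\tilde B,\qquad \operatorname{Res}_\lambda A=\pi_!(A|_{V^{\lambda\ge0}}).$$
We use only the following three cases. In each, $(K^\lambda,V^\lambda)$ is again a pair and both functors preserve nilpotent support.

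- The pair is cyclic and $c=1$. Then $(K^\lambda,V^\lambda)=(L^\mu,\mathfrak l_\eta)$ is Z-graded, and $\operatorname{Ind}_\lambda$ is spiral induction.
- The pair is Z-graded. Then $(K^\lambda,V^\lambda)$ is a Z-graded pair in the Levi subgroup $G^{\mu-c\gamma}$, and $\operatorname{Ind}_\lambda$ is parabolic induction.
- The pair is ungraded and $c=0$. Then $(K^\lambda,V^\lambda)$ is the ungraded pair of $G^\mu$.

Since $\rho$ is proper and $\pi$ is a vector bundle, adjunction gives
$$\operatorname{Hom}_K(A,\operatorname{Ind}_\lambda B)=\operatorname{Hom}_{K^\lambda}\big(\operatorname{Res}_\lambda A,\;B[-2\dim V^{\lambda>0}]\big).\tag{1}$$

### Weights

By the usual specialization [BBD, §6], we may assume that the ground field is $\bar{\mathbb F}_q$. We enlarge $q$ freely, and give each $\mathcal L$ a Frobenius structure of finite order. "Pure" means pure of weight 0. Hom spaces and direct sum decompositions of complexes are taken over $\bar{\mathbb F}_q$. We use these general theorems.

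- Each $\mathcal L^\sharp$ is pure. Smooth pullback and proper pushforward preserve purity, so $\operatorname{Ind}_\lambda$ does. A pure complex is a direct sum of shifts of complexes $\mathcal L^\sharp$ [BBD, §5].
- Braden's theorem [Br, Theorems 1 and 8]: $\mathbb D\operatorname{Res}_\lambda=\operatorname{Res}_{-\lambda}\mathbb D$, and $\operatorname{Res}_\lambda$ preserves purity.

The next two lemmas are known. For the first see [L3] and [LY1, 2.9]. The second is Springer's argument [Sp], as in [LY2, §12].

**Lemma 1.** *Let $x\in\mathcal O$, $\nu=\nu_x$ and $\mathcal L_1=\mathcal L|_{K^\nu x}$. Then $K^\nu x$ is open in $V^\nu$ and $\mathcal L_1$ is irreducible. The complex $\operatorname{Ind}_\nu\mathcal L_1^\sharp$ is the direct sum of $\mathcal L^\sharp$ and a complex supported on $\overline{\mathcal O}\setminus\mathcal O$.*

*Proof.* By $\mathfrak{sl}_2$-theory, $[\mathfrak k^\nu,x]=V^\nu$ and $[\mathfrak k^{\nu\ge0},x]=V^{\nu\ge0}$. So $K^\nu x$ is open in $V^\nu$, and $P_\nu x$ is open in $V^{\nu\ge0}$.

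Since $K_x\subset P_\nu$, the source of $\rho$ has a dense orbit $K/K_x$. Its complement is $K$-stable of smaller dimension. Thus $\rho$ has image $\overline{\mathcal O}$ and is an isomorphism over $\mathcal O$.

Conjugation by $\nu$ contracts $K_x$ onto $K_x^\nu$, so these groups have the same component group. Hence $\mathcal L_1$ is irreducible and the induced complex restricts to $\mathcal L$ on $\mathcal O$. Purity gives the decomposition. ∎

**Lemma 2.** *If $A$ is pure, then $\mathcal H^i_xA$ is pure of weight $i$ for all $x$ and $i$.*

*Proof.* Let $V^f$ be the centralizer of $f$ in $V$, and let $S=x+V^f$. We have $V=[\mathfrak k,x]\oplus V^f$, and $-\nu_x$ contracts $S$ to $x$. So the action map $K\times S\to V$ is smooth, and $A|_S$ is pure. By contraction, $A_x=R\Gamma(S,A|_S)$. The left side has weights $\le0$ and the right side has weights $\ge0$. ∎

## 3. Localization

For a mixed complex $A$ on a variety $X$ and $\epsilon\in\{0,1\}$, put
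$$\chi_\epsilon(X,A)=\sum_i(-1)^i\dim H_c^i(X,A)_\epsilon ,$$
where the subscript selects the Frobenius weights congruent to $\epsilon$ modulo 2. This is additive over decompositions of $X$ into locally closed pieces. For a pure complex on $V$, Lemma 2 gives
$$\chi_0(\{x\},A)=\dim\mathcal H_x^{\rm even}A,\qquad \chi_1(\{x\},A)=-\dim\mathcal H_x^{\rm odd}A.\tag{2}$$

**Lemma 3.** *If $\mathbb G_m$ acts on $X$ and $A$ is an equivariant mixed complex, then $\chi_\epsilon(X,A)=\chi_\epsilon(X^{\mathbb G_m},A)$.*

*Proof.* By additivity we may assume that there are no fixed points. Then $Y=[X/\mathbb G_m]$ has finite stabilizers, so $H_c^*(Y,A)$ is finite-dimensional. The torsor $X\to Y$ has a Gysin sequence
$$\cdots\to H_c^{i-1}(Y,A)\to H_c^i(X,A)\to H_c^{i-2}(Y,A)(-1)\to\cdots.$$
A Tate twist changes weights by 2. Hence $\chi_\epsilon(X,A)=-\chi_\epsilon(Y,A)+\chi_\epsilon(Y,A)=0$. ∎

**Corollary 4.** *Let $A$ be pure and $y\in V^\lambda$. The stalks $A_y$ and $(\operatorname{Res}_\lambda A)_y$ have the same total dimension in odd degrees, and the same total dimension in even degrees.*

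*Proof.* The second stalk is $R\Gamma_c(y+V^{\lambda>0},A)$, and $y$ is the only $\lambda$-fixed point of $y+V^{\lambda>0}$. Apply Lemma 3, and then (2) to the pure complexes $A$ and $\operatorname{Res}_\lambda A$. ∎

This refines Braden's observation that hyperbolic localization preserves local Euler characteristics [Br, Proposition 3].

We also localize on the fibres of $\rho$, as De Concini, Lusztig and Procesi do for Springer fibres [DLP]. Let $\nu$ be a cocharacter of $\tilde K$ that fixes $x$. It acts on
$$F=\rho^{-1}(x)=\{gP_\lambda: g^{-1}x\in V^{\lambda\ge0}\}.$$
Every $\nu$-fixed point of $K/P_\lambda$ can be written $gP_\lambda$ with $\lambda'=g\lambda g^{-1}$ commuting with $\nu$. The components of the fixed locus are $K^\nu$-orbits. The part of $F^\nu$ in the orbit of $gP_\lambda$ is
$$\{k\in K^\nu/(K^\nu\cap P_{\lambda'}): k^{-1}x\in V^\nu\cap V^{\lambda'\ge0}\}.$$
This is the fibre over $x$ of the map $\rho$ attached to $\lambda'$ and the pair $(K^\nu,V^\nu)$. Therefore
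$$R\Gamma(F^\nu,\tilde B)=\bigoplus_g\Big(\operatorname{Ind}_{\lambda'}\big((g_*B)|_{V^\nu\cap V^{\lambda'}}\big)\Big)_x ,\tag{3}$$
with one $g$ for each orbit, and with induction on the right taken in $(K^\nu,V^\nu)$.

## 4. Proof of Theorem A

Call a pair *even* if all its complexes $\mathcal L^\sharp$ are even.

**Lemma 5.** *Suppose that $(K,V)$ and $(K^\lambda,V^\lambda)$ are even.*

1. *Each $\operatorname{Ind}_\lambda\mathcal L'^\sharp$ is a direct sum of even shifts of complexes $\mathcal L^\sharp$.*
2. *If the stalks of a mixed complex $B$ have only even Frobenius weights, then so do those of $\operatorname{Ind}_\lambda B$.*

*Proof.* Part 1 is the usual parity argument (compare [JMW]). Let $A=\operatorname{Res}_\lambda\mathcal L^\sharp$ and $B=\mathcal L'^\sharp$. Then $A$ is even by Corollary 4, and $\mathbb DB$ is even by hypothesis. So $j^*A$ and $j^!B$ are even for each orbit inclusion $j$.

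On an orbit with stabilizer $H$, equivariant Ext groups between local systems vanish in odd degrees, because $H^{\rm odd}_{H^\circ}(\mathrm{pt})=0$. Filtering by orbits gives $\operatorname{Hom}(A,B[s])=0$ for odd $s$. By (1), no odd shift of $\mathcal L^\sharp$ is a summand of the pure complex $\operatorname{Ind}_\lambda B$.

For part 2, note that having only even weights on stalks is preserved by shifts and cones. By part 1 and Lemma 2, the claim holds for $B=\mathcal L'^\sharp\otimes\Lambda$, where $\Lambda$ is a Frobenius module with even weights.

These complexes generate all $B$ in question under shifts and cones, by induction on the support. Indeed, on an orbit each cohomology sheaf of $B$ is a sum of terms $\mathcal L'\otimes\Lambda$, and the cone of $j_!\mathcal L'\to\mathcal L'^\sharp$ has even weights and smaller support. ∎

Theorem A follows from Lemma 5(1) and the next proposition.

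**Proposition 6.** *Every pair is even.*

*Proof.* We use induction on $\dim G$.

**Step 1.** *For the ungraded pair, the stalk of $\mathcal L^\sharp$ is even at every $y$ fixed by a noncentral cocharacter $\mu$ of $G$.*

Put $\lambda=(\mu,0)$ and $\mathfrak u=\mathfrak g^{\mu>0}$. We recall why $\operatorname{Res}_\lambda$ preserves perversity. We use the classical formula
$$\dim(\mathcal O\cap\mathfrak n)=\tfrac12\dim\mathcal O,$$
valid for a nilpotent orbit $\mathcal O$ and the nilradical $\mathfrak n$ of a Borel subalgebra [CG, 3.3.7].

Let $\mathcal O\subset\mathfrak g$ and $\mathcal O'\subset\mathfrak g^\mu$ be nilpotent orbits, and let $d=\dim(\mathcal O\cap(z+\mathfrak u))$ for $z\in\mathcal O'$. Let $\mathfrak n'$ be the nilradical of a Borel subalgebra of $\mathfrak g^\mu$. Then $\mathcal O\cap(\mathfrak n'+\mathfrak u)$ has dimension at least $d+\dim(\mathcal O'\cap\mathfrak n')$. Hence
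$$2d\le\dim\mathcal O-\dim\mathcal O'.$$
For perverse $A$, it follows that $H^i_c(z+\mathfrak u,A)=0$ when $i>-\dim\mathcal O'$. This is the support condition for $\operatorname{Res}_\lambda A$. Braden's duality gives the cosupport condition.

All nilpotent orbits in $\mathfrak g$ and $\mathfrak g^\mu$ have even dimension. So $\operatorname{Res}_\lambda\mathcal L^\sharp$ is a sum of even shifts of complexes $\mathcal L'^\sharp$ for the proper Levi subgroup $G^\mu$. It is even by induction, and Corollary 4 proves the claim.

**Step 2.** *Every Z-graded pair $(K,V)=(G^\gamma,\mathfrak g^{\gamma=2})$ in $G$ is even.*

This pair is the fixed pair of $\lambda=(\gamma,1)$ in $(G,\mathfrak g)$. Given $(\mathcal O,\mathcal L)$ in $V$, choose $x\in\mathcal O$ and put $\Omega=Gx$.

The group $K_x\cap G_x^\circ$ is the fixed group of a torus acting on a connected group, so it is connected. Thus $\pi_0(K_x)\to\pi_0(G_x)$ is injective. We can therefore choose an irreducible $G$-equivariant local system $\mathcal F$ on $\Omega$ such that $\mathcal F|_{\mathcal O}$ contains $\mathcal L$. Put $A=\operatorname{Res}_\lambda\mathcal F^\sharp$.

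The smooth variety $\Omega^\lambda=\Omega\cap V$ has tangent space $[\mathfrak g,x]\cap V=[\mathfrak k,x]$ at $x$. So $\mathcal O$ is open in $\Omega\cap V$. It is then open in $\overline\Omega\cap V$, which contains the support of $A$.

The points of $\overline\Omega$ attracted to $\mathcal O$ lie in $\Omega$, because the boundary is closed and $\lambda$-stable. By the Białynicki-Birula theorem they form an affine space bundle over $\mathcal O$, say of rank $d$. Hence $A|_{\mathcal O}=\mathcal F|_{\mathcal O}[-2d]$. Since $A$ is pure,
$$\mathcal L^\sharp[-2d]\ \text{ is a direct summand of }\operatorname{Res}_\lambda\mathcal F^\sharp.$$

Now let $y\in V$. The cocharacter $\iota_y-\gamma$ fixes $y$.

- If it is noncentral, then $\mathcal F^\sharp_y$ is even by Step 1. So $A_y$ is even by Corollary 4, and so is $\mathcal L^\sharp_y$.
- If it is central, then $V^{\nu_y}=V$, and $y$ lies in the open orbit by Lemma 1. There $\mathcal L^\sharp$ is either $\mathcal L$ or zero.

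**Step 3.** *Every cyclic pair in $G$ is even.*

By Step 2 and induction, all Z-graded pairs in reductive subgroups of $G$ are even. By Lemma 1, it suffices to show that a spiral induction $\operatorname{Ind}_\lambda B$ with $B=\mathcal L_1^\sharp$ has even stalk at each nilpotent $x$.

Apply (3) with $\nu=\nu_x$. The complex $B$ is even and pure, so its stalks have only even weights. The same holds for each restriction $(g_*B)|_{V^\nu\cap V^{\lambda'}}$. The pair $(K^\nu,V^\nu)$ and its $\lambda'$-fixed pair are Z-graded, so Lemma 5(2) shows that $H^*(F^\nu,\tilde B)$ has only even weights. By (2) and Lemma 3,
$$\dim\mathcal H_x^{\rm odd}\operatorname{Ind}_\lambda B=-\chi_1(F,\tilde B)=-\chi_1(F^\nu,\tilde B)=0.$$
This completes the induction and proves Theorem A. ∎

## 5. The parametrization of a block

### 5.1. Blocks

We return to a cyclic pair. A *cuspidal datum* $\xi$ (an admissible system in [LY1, §3]) consists of a splitting $\mathfrak m_*$ of a spiral and a cuspidal local system $\mathcal C$ on the open $M_0$-orbit in $\mathfrak m_\eta$. Here $M$ and $M_0$ are the connected groups with Lie algebras $\mathfrak m$ and $\mathfrak m_0$. Put $C=\mathcal C^\sharp$. The *block* $\mathfrak B_\xi$ consists of the simple perverse sheaves occurring in inductions of $C$ along spirals with splitting $\mathfrak m_*$.

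Choose $e$ in the open orbit and a graded triple $\phi$ through $e$ in $\mathfrak m$. Put $\iota=\iota_e$ and $Z=Z(M)^\circ$. We use the following published facts.

- **(C1)** The cocharacter $\iota$ induces the grading, that is, $\mathfrak m_N=\mathfrak m^{\iota=2N/\eta}$. The element $e$ is distinguished in $\mathfrak m$. The complex $C$ is both the $!$-extension and the $*$-extension of $\mathcal C$ ([LY1, 1.2], [L1, 2.8]).
- **(C2)** The map $\pi_0((M_0)_e)\to\pi_0(K_e)$ is bijective [LY1, 3.8(a)].
- **(C3)** Every simple perverse sheaf of a Z-graded pair occurs in a parabolic induction of a cuspidal one [LY1, 1.5(a)]. Blocks of non-conjugate data are disjoint [LY1, 0.6].

Let $K_\phi$ and $M_\phi=(M_0)_e$ be the centralizers of $\phi$, and put $R=K_\phi^\circ$. The proof of Lemma 1 gives $\pi_0(K_\phi)=\pi_0(K_e)$. So (C1) and (C2) give
$$K_\phi=M_\phi R,\qquad M_\phi\cap R=M_\phi^\circ=Z.\tag{4}$$

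### 5.2. The statement

Let $E=X_*(Z)\otimes\mathbb Q$. For $\varpi\in E$, put $\lambda_\varpi=(\varpi+\iota,1)$, and let $\mathfrak l(\varpi)_*$ be the splitting defined by $\varpi+\iota$. It contains $\mathfrak m_*$. Conversely, suppose the splitting defined by $\mu$ contains $\mathfrak m_*$. Then $\mu$ is central in the Levi subgroup $M_0$ of $K$, and $\mu-\iota$ centralizes $\mathfrak m$. So $\mu-\iota\in E$.

Let $\mathfrak g_N^{\alpha,n}$ be the weight spaces of $Z$ and $\iota$. Consider the hyperplanes
$$\langle\varpi,\alpha\rangle+n=2N/\eta\qquad(\alpha\ne0,\ \mathfrak g_N^{\alpha,n}\ne0).$$
Let $E'$ be the complement of all of them, and $E''$ the complement of those that miss the origin. Those that miss the origin and have $N=\eta$ are called *walls*. The walls cut $E$ into finitely many open *chambers*.

The $Z$-fixed part of $\mathfrak l(\varpi)$ does not depend on $\varpi$, so it equals $\mathfrak m$. Hence:

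- $\varpi\in E'$ if and only if $\mathfrak l(\varpi)=\mathfrak m$;
- $\varpi\in E''$ if and only if $\iota$ induces the grading of $\mathfrak l(\varpi)$.

For $\varpi\in E'$ we have $R^\varpi=R\cap M_0=Z$. Thus $Z$ is a maximal torus of $R$, and $\varpi$ is regular for $R$. The Weyl group $W=N_R(Z)/Z$ preserves $E'$ and permutes the walls.

For $\varpi,\varpi'\in E'$, let $\tau(\varpi,\varpi')$ be the number of weights of $V$ on which $\lambda_\varpi$ and $\lambda_{\varpi'}$ have opposite signs, minus the corresponding number for $\mathfrak k$. Weights are counted with multiplicity. Put
$$[\varpi|\varpi']=(1-v^2)^{-\dim Z}\sum_{w\in W}v^{\tau(\varpi',w\varpi)}.$$
This is symmetric in $\varpi$ and $\varpi'$. For $\varpi\in E''$, let $\mathcal B_\varpi$ be the flag variety of $R^\varpi$, and put
$$a_\varpi=\sum_i\dim H^i(\mathcal B_\varpi)\,v^{\dim\mathcal B_\varpi-i}.$$

Let $\mathcal A=\mathbb Z[v^{\pm1}]$, and let $\mathcal K_\xi$ be the free $\mathcal A$-module on $\mathfrak B_\xi$, with $v$ representing the shift $[1]$. It has a bar involution that fixes $\mathfrak B_\xi$ and inverts $v$. It also has the sesquilinear form
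$$(A:B)=\sum_n\dim\operatorname{Hom}_K(A,B[n])\,v^n.$$
For $\varpi\in E'$ and $\lambda=\lambda_\varpi$, put
$$J_\varpi=\operatorname{Ind}_\lambda C\,[\dim\mathfrak k^{\lambda>0}+\dim V^{\lambda\ge0}].$$

**Theorem B.**

1. *For $\varpi,\varpi'\in E'$, both $J_\varpi$ and $[\varpi|\varpi']$ depend only on the chambers of their arguments.*
2. *Let $\mathbf V'$ be the $\mathbb Q(v)$-space with a basis $T_{\mathbf c}$ indexed by chambers. Give it the sesquilinear form $(T_{\mathbf c}:T_{\mathbf c'})=[\mathbf c|\mathbf c']$ and the bar involution fixing each $T_{\mathbf c}$. The left and right radicals coincide and are bar-stable. Let $\mathbf V$ be the quotient, and let $\mathbf V_{\mathcal A}\subset\mathbf V$ be the $\mathcal A$-span of the elements $a_\varpi^{-1}T_{\mathbf c}$ with $\varpi\in\mathbf c\cap E''$. Then $T_{\mathbf c}\mapsto J_{\mathbf c}$ induces isomorphisms*
$$\mathbf V\cong\mathbb Q(v)\otimes_{\mathcal A}\mathcal K_\xi,\qquad \mathbf V_{\mathcal A}\cong\mathcal K_\xi$$
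*that respect the forms and the involutions.*
3. *They identify $\{b\in\mathbf V_{\mathcal A}:\bar b=b,\ (b:b)\in1+v\mathbb Z[[v]]\}$ with $\pm\mathfrak B_\xi$. Within this signed basis, $\mathfrak B_\xi$ is the only basis in which all $a_\varpi^{-1}T_{\mathbf c}$ have coefficients in $\mathbb N[v^{\pm1}]$.*

### 5.3. The pairing

The first lemma is the case of [LY1, 6.4] that we need, written in terms of $W$.

**Lemma 7.** *For $\varpi,\varpi'\in E'$ we have $(J_\varpi:J_{\varpi'})=[\varpi|\varpi']$.*

*Proof.* Put $\lambda=\lambda_\varpi$ and $\nu=\lambda_{\varpi'}$. By (1) and (C1), we need only the stalk
$$(\operatorname{Res}_\nu\operatorname{Ind}_\lambda C)_e=R\Gamma_c\big(\rho^{-1}(e+V^{\nu>0}),\tilde C\big)$$
with its $M_\phi$-action. Partition this variety by the $P_\nu$-orbits on $K/P_\lambda$. Taking limits under $\nu$ maps each piece to one of the pieces of $\rho^{-1}(e)^\nu$ described in §3.

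Consider a fixed point $gP_\lambda$, with $\lambda'=g\lambda g^{-1}$ commuting with $\nu$. The fibre over it is isomorphic to
$$\mathfrak k^{\nu>0,\lambda'<0}\times(e+V^{\nu>0,\lambda'\ge0}).$$
Let $y$ be the component of $e$ in $V^{\lambda'}$. The compactly supported cohomology of this fibre is
$$(\operatorname{Res}_\nu g_*C)_y[-2d],\qquad d=\dim\mathfrak k^{\nu>0,\lambda'<0}+\dim V^{\nu>0,\lambda'>0}.$$

By Corollary 4 and (C1), this vanishes unless $y$ is distinguished in $g\mathfrak m$. In that case $\nu-\lambda'$, which fixes $y$, centralizes $g\mathfrak m$. So $g\mathfrak m_*\subset\mathfrak m_*$, and equality holds by dimension. Multiplying $g$ on the right by an element of $M_0$, we may assume that it fixes $e$. It also fixes $\iota$, the unique cocharacter of $[M,M]$ inducing the grading. By (4), we may then assume $g\in N_R(Z)$.

Conversely, since $\varpi$ is regular for $R$, the elements $w\in W$ give distinct points. They have $\lambda'=\lambda_{w\varpi}$, and they are isolated in the fixed locus. For these points $g_*C\cong C$, because $R$ acts trivially on $\pi_0(M_\phi)=K_\phi/R$.

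So each $w$ contributes $\mathcal C_e[-2d_w]$, and nothing else contributes. All degrees are even, so nothing cancels. Since $M_\phi^\circ=Z$ is central in $M_\phi$, the Poincaré series of $\operatorname{Ext}^*_{M_0}(\mathcal C,\mathcal C)$ is $(1-v^2)^{-\dim Z}$. After including the shifts in (1) and in the definition of $J$, the exponent of $v$ belonging to $w$ is
$$\dim V^{\lambda'>0}+\dim V^{\nu>0}-2d_w=\tau(\varpi',w\varpi).\qquad∎$$

**Lemma 8.** *The value $[\varpi|\varpi']$ depends only on the chambers of $\varpi$ and $\varpi'$.*

*Proof.* Regard weights as affine functions on $E$ by evaluating them on $\lambda_\varpi$. The map $\operatorname{ad}e:\mathfrak k\to V$ commutes with every $\lambda_\varpi$. So in the definition of $\tau$ we may replace $V$ and $\mathfrak k$ by its cokernel and kernel. By $\mathfrak{sl}_2$-theory, the remaining weights with $\alpha\ne0$ are of three kinds.

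- Cokernel weights come from $V^{\alpha,n}$ with $n\le0$. Their zero sets are walls.
- Kernel weights from $\mathfrak k^{\alpha,n}$ with $n>0$ also vanish on walls, because $\operatorname{ad}e$ embeds the nonzero space $\mathfrak k^{-\alpha,-n}$ in $V^{-\alpha,2-n}$.
- Kernel weights with $n=0$ are the roots of $R$.

Thus $[\varpi|\varpi']$ depends on $\varpi$ only through its chamber $\mathbf c$ and its Weyl chamber for $R$. If a root hyperplane meets $\mathbf c$, its reflection preserves $\mathbf c$. By convexity, the stabilizer of $\mathbf c$ in $W$ is therefore transitive on the Weyl chambers that meet $\mathbf c$. Now use $[w\varpi|\varpi']=[\varpi|\varpi']$ and symmetry. ∎

### 5.4. Generators

The next two lemmas adapt Lusztig's results [L3, 11.13 and 13.3]. For a cocharacter $\kappa$ of $K^\lambda$ and small $\varepsilon>0$, base change gives
$$\operatorname{Ind}_\lambda\operatorname{Ind}_\kappa=\operatorname{Ind}_{\lambda+\varepsilon\kappa}.\tag{5}$$

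**Lemma 9.** *Let $\varpi\in E''$ and $\mathfrak l=\mathfrak l(\varpi)$, and let $\kappa\in E$ satisfy $\mathfrak l^\kappa=\mathfrak m$. On $\mathfrak l_\eta$ we have*
$$\operatorname{Ind}_\kappa C\cong\mathcal E^\sharp\otimes H^*(\mathcal B_\varpi)$$
*for an irreducible local system $\mathcal E$. Hence $a_\varpi^{-1}J_{\varpi+\varepsilon\kappa}$ is the class of a shift of $\operatorname{Ind}_{\lambda_\varpi}\mathcal E^\sharp$.*

*Proof.* Let $L_0=K^{\lambda_\varpi}$, and let $Q=M_0U\subset L_0$ be the parabolic subgroup defined by $\kappa$. The space $\mathfrak n=\mathfrak l^{\kappa>0}$ is stable under $\phi$ and graded by $\iota$, so $[\mathfrak n_0,e]=\mathfrak n_\eta$. Orbits of unipotent groups on affine varieties are closed, so $Ue=e+\mathfrak n_\eta$.

By (C1), $\tilde C$ is therefore the extension by zero of a local system on the single orbit $L_0/Q_e$. This orbit maps onto $L_0e$. By (4),
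$$(L_0)_e=M_\phi R^\varpi,\qquad Q_e=M_\phi B_\kappa,$$
where $B_\kappa\supset Z$ is the Borel subgroup of $R^\varpi$ defined by $\kappa$. So the fibre over $e$ is $\mathcal B_\varpi$.

The group $M_\phi$ centralizes $Z$, so it preserves each Schubert cell and acts trivially on $H^*(\mathcal B_\varpi)$. By (4), $\mathcal C_e$ extends to an irreducible representation of $(L_0)_e$ that is trivial on $R^\varpi$. Let $\mathcal E$ be the corresponding local system. The pure complex $\operatorname{Ind}_\kappa C$ equals $\mathcal E\otimes H^*(\mathcal B_\varpi)$ on $L_0e$ and vanishes elsewhere. This gives the formula, and (5) gives the last assertion. ∎

**Lemma 10.** *The complexes $\operatorname{Ind}_{\lambda_\varpi}\mathcal E^\sharp$ of Lemma 9 span $\mathcal K_\xi$ over $\mathcal A$.*

*Proof.* Let $\mathfrak l_*$ be the splitting defined by any $\mu$. Let $\mathcal I$ be the $\mathcal A$-span of the semisimple complexes on $\mathfrak l_\eta$ induced from proper Levi subalgebras. Let $A\notin\mathcal I$ be a simple perverse sheaf. By (C3), $A$ occurs in the induction of a cuspidal datum $\xi'$ along a graded parabolic subalgebra $\mathfrak q\subset\mathfrak l$, with Levi subalgebra $\mathfrak m'$. We claim that the cocharacter $\iota'$ of $\xi'$ induces the grading of $\mathfrak l$.

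Apply Lemma 1 to $\mathfrak l_\eta$. The induction there is from a proper Levi subalgebra unless $\iota_x$ induces the grading, and in that case $x$ lies in the open orbit. By induction on orbits, $A$ therefore has full support, and $\iota_x$ induces the grading for $x$ in the open orbit.

The Fourier–Deligne transform from $\mathfrak l_\eta$ to its dual $\mathfrak l_{-\eta}$ preserves simple perverse sheaves. It commutes with parabolic induction up to shift, because the annihilator of a parabolic subalgebra is its nilradical. So the same conclusions hold for the transform of $A$, with the opposite grading.

Both supports being full, $\mathfrak q$ contains elements $x\in\mathfrak l_\eta$ and $y\in\mathfrak l_{-\eta}$ of the open orbits. The bijections
$$(\operatorname{ad}x)^2:\mathfrak l_{-\eta}\to\mathfrak l_\eta,\qquad(\operatorname{ad}y)^2:\mathfrak l_\eta\to\mathfrak l_{-\eta}$$
carry elements of $\mathfrak q$ into $\mathfrak q$. Comparing dimensions gives $(\operatorname{ad}x)^2\mathfrak q_{-\eta}=\mathfrak q_\eta$. Since $(\operatorname{ad}x)^2f=-2x$, the triple $(x,h,f)$ lies in $\mathfrak q$.

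Now $\iota_x$ is central in $L_0$, so it lies in $M'$. Projecting the triple to $\mathfrak m'$ shows that it lies in $[M',M']$. As it induces the grading, $\iota_x=\iota'$. This proves the claim.

By Lemma 1 and induction on orbits, every $\mathcal L^\sharp$ on $V$ is an $\mathcal A$-combination of spiral inductions of simple perverse sheaves $A$. By (5) and induction on $\dim\mathfrak l$, we need only those with $A\notin\mathcal I$. Again by (5), each such induction lies in the block of its datum $\xi'$.

Blocks are disjoint, so $\mathcal K_\xi$ is spanned by those with $\xi'$ conjugate to $\xi$. After conjugating, we may assume $\xi'=\xi$. The claim then gives $\varpi=\mu-\iota\in E''$, and Lemma 9 shows that $A$ is a shift of $\mathcal E^\sharp$. ∎

### 5.5. Proof of Theorem B

For $B,B'\in\mathfrak B_\xi$, the perverse t-structure gives
$$(B:B')\in\delta_{B,B'}+v\mathbb N[[v]].\tag{6}$$
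So the form on $\mathbb Q(v)\otimes\mathcal K_\xi$ is nondegenerate on both sides. The $J_\varpi$ span this space by Lemmas 9 and 10. By Lemmas 7 and 8, the difference of two $J_\varpi$ from the same chamber is orthogonal to all of them, so it is zero. This proves part 1.

The map $T_{\mathbf c}\mapsto J_{\mathbf c}$ is now a form-preserving surjection onto a nondegenerate space. Its kernel is therefore both the left and the right radical. Each $J_{\mathbf c}$ is the pushforward of a pure perverse sheaf under a projective map, so it is bar-invariant by the relative hard Lefschetz theorem. Lemmas 9 and 10 identify $\mathbf V_{\mathcal A}$ with $\mathcal K_\xi$. This proves part 2.

Let $b=\sum f_BB$ be a nonzero bar-invariant element of $\mathcal K_\xi$. Let $v^{-r}$ be the lowest power of $v$ in the $f_B$, and let $c_B$ be its coefficient in $f_B$. By (6), the lowest term of $(b:b)$ is $(\sum c_B^2)v^{-2r}$. Thus $(b:b)\in1+v\mathbb Z[[v]]$ exactly when $r=0$ and $b\in\pm\mathfrak B_\xi$.

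Finally, each $a_\varpi^{-1}J_{\mathbf c}$ is the class of a semisimple complex, and every $B\in\mathfrak B_\xi$ occurs in one of them. This determines the signs and proves part 3. ∎

## References

- **[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- **[Br]** T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003); arXiv:math/0202251.
- **[Ch]** T. Chatterjee, *Study of parity sheaves arising from graded Lie algebras*, arXiv:2007.12638.
- **[CG]** N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- **[DLP]** C. De Concini, G. Lusztig, C. Procesi, *Homology of the zero-set of a nilpotent vector field on a flag manifold*, J. Amer. Math. Soc. 1 (1988), 15–34.
- **[JMW]** D. Juteau, C. Mautner, G. Williamson, *Parity sheaves*, J. Amer. Math. Soc. 27 (2014); arXiv:0906.2994.
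- **[L1]** G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984), 205–272.
- **[L2]** G. Lusztig, *Character sheaves V*, Adv. Math. 61 (1986), 103–155.
- **[L3]** G. Lusztig, *Study of perverse sheaves arising from graded Lie algebras*, Adv. Math. 112 (1995), 147–217.
- **[LY1]** G. Lusztig, Z. Yun, *Z/m-graded Lie algebras and perverse sheaves, I*, Represent. Theory 21 (2017), 277–321; arXiv:1602.05244.
- **[LY2]** G. Lusztig, Z. Yun, *Z/m-graded Lie algebras and perverse sheaves, II*, Represent. Theory 21 (2017), 322–353; arXiv:1604.00659.
- **[LY4]** G. Lusztig, Z. Yun, *Z/m-graded Lie algebras and perverse sheaves, IV*, arXiv:1805.10550.

Section numbers in [LY1] and [LY2] refer to the arXiv versions.
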